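# Emptiness is decidable for two-way nondeterministic automata with one reversal-bounded counter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that emptiness and finiteness are decidable for two-way nondeterministic finite automata with one reversal-bounded counter. Emptiness was previously known to be decidable for deterministic machines and for bounded languages, and the general case was a long-standing open problem. It follows that the store languages of these machines are recursive, while two counters already give non-recursive store languages. This answers two questions of Friesen, Ibarra, Jirásek and McQuillan. The decidability results follow from a more general theorem: given finitely many two-way nondeterministic automata with integer weights, one can decide whether they have runs on a common input whose weights satisfy a given existential formula with addition, order and divisibility.

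## 1. Introduction

A 2NCM($k$) is a two-way nondeterministic finite automaton with end markers and $k$ counters. Each counter holds a natural number and can be incremented, decremented and tested for zero. In an accepting computation, each counter switches between increasing and decreasing at most $R$ times, where the bound $R$ is given with the machine. A deterministic machine of this kind is a 2DCM($k$).

### Previous results

A language is *bounded* if it is contained in $w_1^*\cdots w_n^*$ for some words $w_i$. The following was known about emptiness.

- It is undecidable for 2DCM(2), even on bounded languages (Ibarra [9]).
- It is decidable for any number of counters if the head crosses each cell boundary a bounded number of times (Gurari and Ibarra [7]).
- It is decidable for 2DCM(1) on bounded languages (Gurari and Ibarra [8], 1982), and for all 2DCM(1) (Ibarra, Jiang, Tran and Wang [10], 1995).
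- It is decidable for 2NCM(1) on bounded languages (Dang, Ibarra and Sun [3], 2005).

These papers leave open the case of 2NCM(1) on arbitrary inputs. Ibarra and McQuillan [11] showed that this problem is equivalent to several open problems on checking stack automata.

The *store language* $S(M)$ of a counter machine $M$ is the set of tuples (state, counter values) that occur in accepting computations. Friesen, Ibarra, Jirásek and McQuillan [6] proved that store languages of 2DCM(1) are recursive. They left the case of 2NCM(1) open, observing that its membership problem is equivalent to the emptiness problem above. They also asked whether store languages of 2DCM(2) are recursive.

### New results

**Theorem 1.** *Given a 2NCM(1) $M$, it is decidable whether $L(M)$ is empty and whether $L(M)$ is finite.*

**Theorem 2.**

*(a) Given a 2NCM(1) $M$, membership in $S(M)$ and finiteness of $S(M)$ are decidable. It is also decidable whether two such machines have a common non-initial store configuration.*

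*(b) There is a 2DCM(2) whose store language is not recursive.*

Theorem 2(b) is a short application of Matiyasevich's theorem. The other statements follow from a result that needs no reversal bound.

A *two-way weighted automaton* $T$ has a finite state set $Q$, states $q_0,q_f\in Q$, and finitely many transitions $(q,a,c,\delta,q')$. Here $a$ is a letter, $c\in\mathbb Z$ is a weight, and $\delta\in\{-1,0,1\}$.

For a nonempty word $w$, the *configuration graph* $G_T(w)$ has vertex set $Q\times\{1,\dots,|w|\}$. The vertex $(q,i)$ lies at *position* $i$. A transition $(q,a,c,\delta,q')$ gives an edge of weight $c$ from $(q,i)$ to $(q',i+\delta)$ whenever $w_i=a$ and both vertices exist. An *accepting walk* goes from $(q_0,1)$ to $(q_f,|w|)$ and may repeat vertices and edges. Let $T(w)\subseteq\mathbb Z$ be the set of total weights of accepting walks.

An *EPAD formula* is an existential first-order formula over $(\mathbb Z;0,1,+,<,\mid)$, where $\mid$ is divisibility.

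**Theorem 3.** *Given two-way weighted automata $T_1,\dots,T_r$ and an EPAD formula $\varphi(N_1,\dots,N_r,\xi)$, it is decidable whether the set*
$$\{\xi\in\mathbb Z:\ \exists w\ \exists N_1\in T_1(w)\cdots\exists N_r\in T_r(w)\ \ \varphi(N_1,\dots,N_r,\xi)\}$$
*is empty, and whether it is bounded above.*

For example, emptiness is decidable for two-way nondeterministic automata with one integer counter that is tested only at the end, however often it reverses. It is also decidable whether two nondeterministic two-way transducers with unary output have a common output on some input.

### Idea of the proof

A walk that repeats boundedly many different cycles can be described by divisibility constraints. A nondeterministic automaton, however, can combine cycles of arbitrarily many different weights. We do not try to describe the resulting totals exactly.

Instead, we show that if a walk has many different cycle weights, then the *input can be rearranged* so that two of the lighter cycles have weights $u$ and $u+e$, with $e\geq1$ bounded (Section 4). These two cycles generate all multiples of $e$ from $eu^2$ on. The weight $z$ that they must supply is only known to be a large constant times $u$. An arithmetic lemma closes this gap: in an EPAD formula, a ratio $z/u$ that exceeds a computable constant can also be made to exceed $eu$ (Section 3). So either we obtain a solution outright, or one of the automata needs only boundedly many cycle weights and can be eliminated.

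## 2. Preliminaries

Inputs of weighted automata are always nonempty. A *one-way automaton* $A$ is a nondeterministic finite automaton without empty moves, with an integer weight on each transition. We write $A(w)$ for the set of weights of its accepting runs on $w$, and $-A$ for $A$ with all weights negated. We use two classical results.

**(F1)** Satisfiability of EPAD formulas is decidable (Bel'tyukov [2], Lipshitz [13]).

**(F2)** For one-way automata $A_1,\dots,A_s$, the set $\bigcup_w A_1(w)\times\dots\times A_s(w)$ is effectively semilinear, hence EPAD-definable. This is Parikh's theorem [15] applied to the accepting runs of the product automaton.

Let $T$ be a two-way weighted automaton with states $Q$ over the alphabet $\Sigma$. A *marking* of $w$ is a word $\hat w$ over $\Sigma\times2^Q$ that projects to $w$. It specifies a set of *marked vertices* of $G_T(w)$. A walk is *$b$-bounded* if it uses each edge at most $b$ times. Walks of length zero are allowed.

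**Lemma 4.** *Given $T$ and $b$, one can construct one-way automata $P_b$, $Z_b$, $F_b$ whose accepting runs on $\hat w$ describe the following objects in $G_T(w)$.*

- *$P_b$: the $b$-bounded accepting walks that visit every marked vertex.*
- *$Z_b$: the $b$-bounded closed walks.*
- *$F_b$: the finite, possibly empty, families of closed walks that each visit a marked vertex and together use each edge at most $b$ times.*

*Every such object is described by an accepting run, and every accepting run describes such an object. The run has the total weight of the object. Its transition at position $i$ determines which vertices at position $i$ the object visits.*

*Proof.* At each position, the automaton guesses the visited vertices and the multiplicities of the edges leaving them. It stores the guess in its state and pays the total weight of these edges.

By Euler's theorem, it remains to check that edges end in guessed vertices, that in-degrees equal out-degrees (with the usual correction at the ends of an accepting walk), and the appropriate conditions on connectivity and marks. The first two checks are local. For the rest, the automaton remembers which vertices at the current position are connected within the part already read, which of these classes contain a mark, and whether a component has already been completed. ∎

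Closed walks can be spliced into any walk that they meet. Hence, for all $b,b_1,\dots,b_l$,
$$p\in P_b(\hat w),\quad x_i\in F_{b_i}(\hat w)\ \ (1\le i\le l)\qquad\Longrightarrow\qquad p+x_1+\dots+x_l\in T(w).\tag{1}$$

## 3. A gap lemma for divisibility

The proof of the next lemma follows Lipshitz's local-to-global method [13]; see also [4, 12]. Related growth properties were proved by van den Dries and Wilkie [5]. We need an effective statement for several ratios at once, so we give a full proof.

**Lemma 5.** *From an EPAD formula $\psi$ with designated variables $y_0,z_0,\dots,y_r,z_r$ one can compute an integer $C\ge1$ with the following property. If $\psi$ has a solution with $y_k\ge1$ and $z_k\ge Cy_k$ for all $k$, then for every $H$ it has a solution with $y_k\ge1$ and $z_k\ge Hy_k^2$ for all $k$.*

*Proof.* A *form* is a polynomial of degree at most one. Its coefficients are integers unless it is called rational. Whenever we split into finitely many cases, it suffices to find a constant for each case and take the maximum.

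**Normalization.** Add the conditions $y_k,z_k\ge1$. Push negations to the atoms, and replace $f\nmid g$ by
$$(f=0\wedge g\ne0)\ \vee\ \exists v\,(0<v<|f|\ \wedge\ f\mid g-v).$$
Treat the quantified variables as free, pass to disjunctive normal form, and distinguish the signs of both sides of each divisibility. This splits $\psi$ into finitely many *cells*. A cell consists of a rational polyhedron, finitely many constraints $f\mid g$, and forms $y_k,z_k$. All the forms $f,g,y_k,z_k$ are at least $1$ at every integer point of the polyhedron.

We compute a constant for each cell by induction on the dimension of its polyhedron. The empty polyhedron is trivial.

The integer points of a rational polyhedron form, effectively, a finite union of sets
$$\{c+x_1p_1+\dots+x_np_n:\ x\in\mathbb N^n\}$$
with $n$ at most its dimension. To see this, write the polyhedron as a polytope plus a cone with integer generators, apply Carathéodory's theorem, and take integer parts of the coefficients.

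Substitute one such parametrization. The variables now range over all of $\mathbb N^n$, so each of the forms $f,g,y_k,z_k$ has nonnegative coefficients and a positive constant term. Splitting further and renaming variables, we may assume that the solution in the hypothesis is *sorted*, meaning $x_1\le\dots\le x_n$. The solutions in the conclusion need not be sorted.

The *level* of a nonzero form is the largest index of a variable occurring in it, or $0$ for a constant. Let $\|g\|$ be the sum of the absolute values of all coefficients of $g$, including the constant term. Suppose $f$ has nonnegative coefficients and a positive constant term, and $\operatorname{lev}g\le\operatorname{lev}f$. Then
$$|g(x)|\le\|g\|\,f(x)\qquad\text{for all sorted }x\in\mathbb N^n.\tag{2}$$

Let $\Phi$ be the set of forms occurring on either side of a constraint. For $f\in\Phi$, let $V_f$ be the smallest $\mathbb Q$-vector space of rational forms such that

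- $f\in V_f$, and
- if $f'\mid g'$ is a constraint and $f'\in V_f$, then $g'\in V_f$.

For each $g\in V_f$ one can compute a positive integer $c$ such that $cg$ is an integer form and $f(x)\mid cg(x)$ at every solution $x$. Indeed, this holds for $f$, it is preserved by linear combinations, and it passes from $f'$ to $g'$.

**Case 1: $\operatorname{lev}z_k\le\operatorname{lev}y_k$ for some $k$.** Take $C>\|z_k\|$. By (2), no sorted solution satisfies the hypothesis.

**Case 2: some $V_f$ contains a nonzero form of level less than $\operatorname{lev}f$.** Compute a nonzero integer form $g$ of such a level with $f(x)\mid g(x)$ at all solutions. By (2), every sorted solution satisfies $g(x)=cf(x)$ for some integer $c$ with $|c|\le\|g\|$. The form $g-cf$ is nonzero. So the polyhedron $\{x\ge0:\ g(x)=cf(x)\}$ is empty or has dimension less than $n$. Apply the induction hypothesis for each $c$.

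**Case 3: neither of the above.** We show that $C=1$ works. Assume that the constraints have a solution in $\mathbb N^n$.

For each $f\in\Phi$ of level $j\ge1$, choose a basis
$$1,\ x_1,\dots,x_{j-1},\ f,\ s_1,s_2,\dots,\ t_1,t_2,\dots\tag{3}$$
of the space of rational forms such that $f,s_1,s_2,\dots$ is a basis of $V_f$. This is possible because Case 2 does not apply. Write each $g\in\Phi$ as
$$g=g_f+\alpha f+\sum_i\beta_is_i+\sum_i\gamma_it_i,\tag{4}$$
where $g_f$ is a rational form in $x_1,\dots,x_{j-1}$. Let $\Phi^+$ consist of $\Phi$ and all the nonzero forms $g_f$.

Call a prime $p$ *ordinary* if it satisfies the following conditions.

- $p>|\Phi|$.
- All nonzero coefficients of forms in $\Phi$, and all nonzero $\alpha,\beta_i,\gamma_i$ in (4), are $p$-adic units.
- The matrices of all the bases (3), and their inverses, are $p$-integral.

All but finitely many primes are ordinary. If $p$ is ordinary, then any collection of at most $|\Phi|$ nonzero affine polynomials over $\mathbb F_p$ has a point where none of them vanishes, since each vanishes on at most a fraction $1/p$ of the points.

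A *$p$-adic solution* is a point $c\in\mathbb Z_p^n$ at which no form of $\Phi$ vanishes and $v_p(f(c))\le v_p(g(c))$ for every constraint $f\mid g$. The $p$-adic solutions form an open set. Call $(a_1,\dots,a_j)\in\mathbb N^j$ *good* if

- no form in $\Phi^+$ of level at most $j$ vanishes at it, and
- for every prime $p$, it extends to a $p$-adic solution.

The empty tuple is good by assumption. A good $n$-tuple is an integer solution.

*Claim. If $(a_1,\dots,a_{j-1})$ is good, then $a=(a_1,\dots,a_j)$ is good for infinitely many $a_j\in\mathbb N$.*

Let $\mathcal P$ consist of the non-ordinary primes and the primes dividing the numerator or denominator of some $g(a_1,\dots,a_{j-1})$, where $g\in\Phi^+$ has level less than $j$. This set is finite. By openness and the Chinese remainder theorem, there is an infinite arithmetic progression of values $a_j\in\mathbb N$ for which $a$ extends to a $p$-adic solution for all $p\in\mathcal P$. Remove the finitely many values at which a form of level $j$ in $\Phi^+$ vanishes. Fix any remaining $a_j$ and a prime $p\notin\mathcal P$. We must extend $a$ to a $p$-adic solution.

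Suppose first that $p$ divides no $f(a)$ with $f\in\Phi$ of level $j$. After substituting $a$, every form of $\Phi$ is then a nonzero affine polynomial modulo $p$. Choose the remaining coordinates so that all these forms become units. This gives a $p$-adic solution.

Suppose instead that $p\mid f(a)$ for some $f\in\Phi$ of level $j$. As $p$ is ordinary, we can define a point of $\mathbb Z_p^n$ by prescribing the values of the basis (3):
$$x_i=a_i\ \ (i<j),\qquad f=f(a),\qquad s_i=f(a)\sigma_i,\qquad t_i=\tau_i.$$
The integers $\sigma_i,\tau_i$ are chosen below. This point has $x_j=a_j$. Consider $g\in\Phi$ and its expansion (4).

- If $g\in V_f$, its value is $f(a)\,(\alpha+\sum\beta_i\sigma_i)$. The second factor is a nonzero affine polynomial modulo $p$.
- If $g\notin V_f$, its value is congruent to $g_f(a)+\sum\gamma_i\tau_i$ modulo $p$. This polynomial is also nonzero modulo $p$: either some $\gamma_i$ is a unit, or $g_f\in\Phi^+$ and $g_f(a)$ is a unit because $p\notin\mathcal P$.

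Choose $\sigma,\tau$ so that none of these polynomials vanishes modulo $p$. Then the forms in $\Phi\cap V_f$ all have valuation $v_p(f(a))$, and the other forms of $\Phi$ are units. In each constraint $f'\mid g'$, either $f'$ is a unit or both sides lie in $V_f$. So the point is a $p$-adic solution, and the claim follows.

Now choose $a_1,\dots,a_n$ successively using the claim. If $z_k$ has level $j$, then the value of $y_k$ is fixed before $a_j$ is chosen, because Case 1 does not apply. Also $z_k\ge a_j$. Taking each $a_j$ large enough therefore gives $z_k\ge Hy_k^2$ for all $k$. ∎

## 4. Rearranging the input

The next lemma is the main combinatorial step. It uses the device, familiar from proofs of Parikh's theorem, of moving cycles between places that visit the same states. The order of the quantifiers is essential: **the modulus $m$ does not depend on $t$.**

**Lemma 6.** *Let $\mathcal A$ be a finite family of one-way automata over a common alphabet, and let $r,s\ge1$. One can compute $m\ge1$, and then for every $t$ a number $D\geq1$, with the following property.*

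*Suppose we are given a word $w$ and*

- *at most $s$ accepting runs on $w$, called rigid, and at most $t$ accepting runs on $w$, called soft, all of automata in $\mathcal A$;*
- *at most $t$ positions of $w$, called pinned;*
- *automata $A_1,\dots,A_r\in\mathcal A$ and integers $X_1,\dots,X_r$ with $|A_k(w)\cap[1,X_k]|\ge D$ for all $k$.*

*Then there is a word $w'$, and for each rigid or soft run a corresponding accepting run of the same automaton on $w'$, such that:*

*(a) Each rigid run keeps its weight.*

*(b) The weight of each soft run decreases by a nonnegative multiple of $m$.*

*(c) Each pinned position corresponds to a position of $w'$ with the same letter, at which every soft run takes the same transition as before.*

*(d) For each $k$, the set $A_k(w')$ contains numbers $u_k$ and $u_k+e_k$, where $e_k$ is a positive divisor of $m$. Moreover, either $0\le u_k\le2X_k$ or $A_k(w')$ contains a negative number.*

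*Proof.* Regard $\mathcal A$ as one automaton by taking the disjoint union. Let it have $n$ states and transition set $E$, and let $W\ge1$ bound the absolute values of its weights. Put
$$V=n^{s+n^2+1},\qquad d=2W(V^2+V),\qquad m=d!\,.$$
Note that $m\ge3$. An *interval* is a set of consecutive positions of $w$. For a run $\rho$ and an interval $I$, let $\operatorname{ends}(\rho,I)$ be the pair of states of $\rho$ just before and just after $I$.

**Step 1: many disjoint forks.** For each $k$, fix a set $\mathcal R_k$ of $D$ accepting runs of $A_k$ with distinct weights in $[1,X_k]$. An interval is a *$k$-fork* if two runs in $\mathcal R_k$ have the same ends on it but different weights on it.

Let $\ell$ be a number to be fixed in Step 3, and take $D>n^2|E|^{r\ell}$. We claim that there are families $\mathcal I_1,\dots,\mathcal I_r$ such that $\mathcal I_k$ consists of $\ell$ $k$-forks and all $r\ell$ intervals are pairwise disjoint.

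Repeatedly cut off the shortest prefix of the remaining suffix that is a $k$-fork for some $k$ with $|\mathcal I_k|<\ell$, and add it to $\mathcal I_k$ for one such $k$. Suppose this process stops while $|\mathcal I_k|<\ell$ for some $k$. Then the remaining suffix is not a $k$-fork. By minimality, no chosen interval with its last position removed is a $k$-fork either. So the weight of a run in $\mathcal R_k$ is determined by its first state, its last state, and its transitions at the last positions of the fewer than $r\ell$ chosen intervals. This contradicts the choice of $D$, and proves the claim.

Discard the at most $t$ intervals that contain a pinned position. For each remaining $I\in\mathcal I_k$, let $\rho_I\in\mathcal R_k$ be one of two runs witnessing the fork, and put $\beta_I=\operatorname{ends}(\rho_I,I)$.

**Step 2: tracks and cores.** For each $I$ we choose the following paths, called *tracks*. All of them read the factor of $w$ on $I$.

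- For each rigid run, we take its restriction to $I$.
- For each pair $\gamma$ of states joined by a path reading this factor, we take such a path of minimum weight. It is called track $\gamma$.
- We take one path with ends $\beta_I$ whose weight is not minimum. It exists because $I$ is a fork, and it is called track $*$.

Read in parallel, the tracks form a walk $\omega_I$ in a product graph. The vertices of this graph are tuples of states indexed by the track names, so there are at most $V$ of them. Its edges are tuples of transitions reading a common letter. The *defect* of a walk in this graph is its weight on track $*$ minus its weight on track $\beta_I$. The defect of $\omega_I$ is nonzero.

A walk of length at least $V^2$ has a cycle of length at most $V$ whose deletion preserves the set of visited vertices. Indeed, the first visits to the vertices cut the walk into at most $V$ pieces. One piece has length at least $V$, and we take a cycle inside that piece.

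Delete such cycles from $\omega_I$ until the length is less than $V^2$. If the defect is now zero, then some deleted cycle has nonzero defect, and we splice that cycle back in. This splits $\omega_I$ into a *core* and a multiset of *spare cycles*. The core has the same endpoints and the same vertex set as $\omega_I$. Its defect is nonzero and at most $d$ in absolute value, so it divides $m$.

**Step 3: making the intervals uniform.** The *excess* of a run $\sigma$ on $I$ is its weight on $I$ minus the weight of track $\operatorname{ends}(\sigma,I)$. It is nonnegative. The *type* of $I$ consists of

- the set of track names, the pair $\beta_I$, and the vertex set of $\omega_I$;
- for each soft run, its ends on $I$ and its excess on $I$ modulo $m$.

The number of types has a computable bound that is independent of $w$. If $\ell$ is large enough, we can shrink each $\mathcal I_k$ to exactly $m$ intervals so that the following hold.

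1. All intervals in $\mathcal I_k$ have the same type.
2. The pair $\operatorname{ends}(\rho_I,J)$ is the same for all $I<J$ in $\mathcal I_k$.
3. For $k\ne l$, the pair $\operatorname{ends}(\rho_I,J)$ is the same for all $I\in\mathcal I_l$ and $J\in\mathcal I_k$.

Property 1 follows from the pigeonhole principle, and property 2 from Ramsey's theorem for pairs. Property 3 follows from the bipartite Ramsey theorem, applied once for each ordered pair $(l,k)$. The latter two colourings use at most $n^2$ colours, and each property passes to subfamilies. So a sufficient $\ell$ is computable from $\mathcal A,r,s,t$. This fixes $D$.

**Step 4: straightening.** On every selected interval, reroute each soft run and each run $\rho_I$ along the minimum-weight track with the same ends. No weight increases. On the $m$ intervals of $\mathcal I_k$, a soft run loses $m$ excesses that are congruent modulo $m$. Its total loss is therefore a multiple of $m$. The runs $\rho_I$ with $I\in\mathcal I_k$ still have weight at most $X_k$.

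Every rigid run, soft run and run $\rho_I$ now follows a track on every selected interval.

**Step 5: moving the spare cycles.** Do the following for each $k$. Choose $I_1<I_2<I_3$ in $\mathcal I_k$. Replace $\omega_{I_2}$ by its core, and splice its spare cycles into $\omega_J$, where $J\in\{I_1,I_3\}$ is specified below. This is possible because the walks have the same track names and the same vertex set.

The new walks have the old endpoints. Substitute their labels for the corresponding factors of $w$, and let each run follow the same track names as before. Each run remains accepting. Let $w'$ be the word obtained after treating all $k$.

For fixed $k$, let $\lambda(\tau)$ be the total weight of the moved cycles on track $\tau$. A run that follows track $\tau$ on $I_2$ and track $\tau'$ on $J$ changes weight by $\lambda(\tau')-\lambda(\tau)$. This change is zero for rigid runs. It is zero for soft runs by property 1. It is zero for the runs $\rho_I$ with $I\in\mathcal I_l$ and $l\ne k$ by property 3. This proves (a) and (b). Statement (c) holds because nothing changes outside the selected intervals.

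It remains to choose $J$. Let $\beta$ be the common value of $\beta_I$ on $\mathcal I_k$, and let $\gamma$ be the common pair in property 2.

- If $\lambda(\gamma)-\lambda(\beta)\le X_k$, take $J=I_3$. The run $\rho_{I_2}$ follows $\beta$ on $I_2$ and $\gamma$ on $I_3$, so its new weight is at most $2X_k$.
- If $\lambda(\gamma)-\lambda(\beta)>X_k$, take $J=I_1$. The run $\rho_{I_1}$ follows $\gamma$ on $I_2$ and $\beta$ on $I_1$, so its new weight is negative.

In either case, switching $\rho_{I_2}$ from track $\beta$ to track $*$ on the core gives a second accepting run of $A_k$ on $w'$. The two weights differ by the defect of the core. Let $u_k$ be the smaller one. Then (d) holds. ∎

## 5. Decomposing two-way walks

A cycle of a walk may be reachable only through other cycles. We now show that this nesting can be given bounded depth.

A *decomposition* of a walk $\pi$ in $G_T(w)$ is a rooted tree whose nodes are labelled by 3-bounded walks, such that:

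- the root has the same endpoints as $\pi$;
- every other node is a closed walk sharing a vertex with its parent;
- the edge multisets of the nodes add up to that of $\pi$.

We identify nodes with their labels. Any connected part of the tree with $j$ nodes can be spliced into a single $3j$-bounded walk. This walk has the endpoints of the top node and visits exactly the vertices of the $j$ nodes.

**Lemma 7.** *A walk that visits at most $n$ distinct vertices at each position has a decomposition of height at most $2n-1$.*

*Proof.* We use induction on $n\ge1$. Cut the walk $\pi$ at a visit to its leftmost position and at a visit to its rightmost position. In each of the three parts, erase simple cycles until a simple path remains. The concatenation of the three paths is the root. It is 3-bounded. It visits every position that $\pi$ visits, because an edge changes the position by at most one.

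The erased cycles that meet the root become its children. Group the other erased cycles into connected components. Each component is Eulerian, so it is a closed walk. It avoids the root, so it has at most $n-1$ vertices at each position. In particular, there are no components if $n=1$.

A component meets neither the root nor another component. Since $\pi$ is connected, the component shares a vertex $v$ with a child of the root. Regard it as a closed walk from $v$ to $v$, decompose it by induction, and attach the resulting tree below that child. The total height is at most $2+(2n-3)$. ∎

A *chain* is a nonempty downward path in a rooted tree. Its weight is the sum of the weights of its nodes.

**Lemma 8.** *Let $L\geq2$, and let a finite rooted tree of height at most $h$ have integer node weights. Suppose its non-root nodes have more than $L^{2h}$ distinct weights. Then there are a node $\nu$ and $L$ chains that start at distinct children of $\nu$ and have distinct weights.*

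*Proof.* Suppose there is no such node. Let $U(\nu)$ be the set of weights of chains starting at $\nu$. We show by induction that $|U(\nu)|\le L^j$ if the subtree at $\nu$ has height at most $j$. This is clear for $j=0$.

For $j\geq1$, take a maximal family of chains with distinct weights that start at distinct children of $\nu$. It uses at most $L-1$ children. By maximality, every chain starting at an unused child has the same weight as a chain in the family. Hence the union of the sets $U(\nu')$ over all children $\nu'$ equals the union over the used children. So $|U(\nu)|\le1+(L-1)L^{j-1}\le L^j$.

The weight of a non-root node is a difference of two elements of $U(\text{root})$. There are at most $L^{2h}$ such differences, a contradiction. ∎

## 6. Proof of Theorem 3

A *system* $\mathcal S$ consists of two-way weighted automata $T_1,\dots,T_r$, one-way automata $B_1,\dots,B_s$ over the same alphabet, and an EPAD formula $\varphi(\bar N,\bar a,\xi)$. Let $\Xi(\mathcal S)$ be the set of $\xi$ such that $\varphi(\bar N,\bar a,\xi)$ holds for some word $w$ and some $N_k\in T_k(w)$ and $a_j\in B_j(w)$.

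We show by induction on $r$ that it is decidable whether $\Xi(\mathcal S)$ is bounded above. This also decides emptiness: quantify $\xi$ existentially, and let a fresh unconstrained variable take its role.

If $r=0$, then $\Xi(\mathcal S)$ is EPAD-definable by (F2). Lemma 5, applied with $(y_0,z_0)=(1,\xi)$, gives $C$ such that $\Xi(\mathcal S)$ is unbounded above exactly when it has an element $\xi\ge C$. This is decidable by (F1).

Now let $r\ge1$.

### 6.1 Constants

Let $h$ be twice the largest number of states of any $T_k$, and let $b=3(2h+1)$. We use words $\hat w$ that carry one marking for each $T_k$. The automata of Lemma 4 for $T_k$ get the superscript $k$ and ignore the other markings. The automata $B_j$ ignore all markings.

Apply Lemma 6 with $s+3r$ rigid runs to the family
$$\mathcal A=\{B_1,\dots,B_s\}\cup\{P^k_b,\ \pm F^k_b,\ \pm Z^k_3:\ 1\le k\le r\}.$$
This gives $m$. Put $t_0=m^h$, and let $D$ be the number that Lemma 6 gives for $t=rt_0$.

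### 6.2 A relaxation

Let $\psi(\xi,y_1,z_1,\dots,y_r,z_r)$ state the following. There are a marked word $\hat w$, integers $N_1,\dots,N_r$, and $a_j\in B_j(\hat w)$ with $\varphi(\bar N,\bar a,\xi)$. Moreover, for each $k$ there are a sign $\varepsilon\in\{1,-1\}$, a positive divisor $e$ of $m$, and numbers
$$p\in P^k_b(\hat w),\qquad x\in F^k_{3t_0}(\hat w),\qquad u,\ u+e,\ v^+,\ v^-\in\varepsilon F^k_b(\hat w),$$
such that $m\mid N_k-p-x$ and at least one of the following holds:

- **(i)** $v^-<0<v^+$;
- **(ii)** $0\le u\le y_k$ and $z_k=\varepsilon(N_k-p-x)$.

The word $\hat w$ enters only through the weights of a fixed number of one-way runs. So, by (F2), $\psi$ is effectively an EPAD formula.

**Claim A.** *If $\psi$ holds and $z_k\ge my_k^2$ for $1\le k\le r$, then $\xi\in\Xi(\mathcal S)$.*

*Proof.* Let $w$ be $\hat w$ without its markings. Fix $k$ and put $z=\varepsilon(N_k-p-x)$, which is a multiple of $e$. We show that $z$ lies in the additive monoid generated by $\varepsilon F_b^k(\hat w)$. Then $N_k\in T_k(w)$ by (1), which proves the claim.

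In case (i), this monoid has elements of both signs, so it is a subgroup of $\mathbb Z$. It contains $e=(u+e)-u$, and hence $z$.

In case (ii), we have $z\ge eu^2$. If $u=0$, then $e$ is a generator and we are done. Otherwise write $z/e=\alpha u+\beta$ with $0\le\beta<u$. Then $\alpha\ge u>\beta$, and
$$z=\beta(u+e)+(e\alpha-\beta)u$$
is a combination with nonnegative coefficients. ∎

Let $C$ be the constant of Lemma 5 for $\psi$, with the additional pair $(y_0,z_0)=(1,\xi)$. Put
$$L=2(D+t_0+2C)+1,\qquad K=L^{2h}.$$

### 6.3 Few distinct weights

For each $k$ we define a system $\mathcal S_k$ with $r-1$ two-way automata. Enlarge the alphabet of $\mathcal S$ by markings for $T_k$, which the old automata ignore. Remove $T_k$, and replace the condition $N_k\in T_k(w)$ by
$$N_k=p+x_1+\dots+x_K,\qquad p\in P^k_{3(Kh+1)}(\hat w),\qquad c_i\in F^k_3(\hat w),\qquad x_i\in\mathbb Nc_i.$$
This uses $K+1$ new one-way automata. The condition $x_i\in\mathbb Nc_i$ is EPAD-definable: either $x_i=0$, or $c_i\mid x_i$ and the two numbers have the same sign. By (1),
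$$\Xi(\mathcal S_k)\subseteq\Xi(\mathcal S).\tag{5}$$

**Claim B.** *Let $w,\bar N,\bar a$ witness $\xi\in\Xi(\mathcal S)$. Suppose an accepting walk of $T_k$ on $w$ of weight $N_k$ has a decomposition of height at most $h$ whose non-root nodes have at most $K$ distinct weights. Then $\xi\in\Xi(\mathcal S_k)$.*

*Proof.* Choose one non-root node of each weight. These nodes, their ancestors and the root form a connected part of the tree with at most $Kh+1$ nodes. Splice it into an accepting walk, let $p$ be its weight, and mark its vertices. The weights $c_i$ of the chosen nodes lie in $F_3^k(\hat w)$, and we pad their list with zeros to length $K$. Every remaining node has one of the weights $c_i$. So $N_k-p\in\sum_i\mathbb Nc_i$. ∎

### 6.4 Many distinct weights

**Claim C.** *If $\xi\in\Xi(\mathcal S)$ lies in no $\Xi(\mathcal S_k)$, then $\psi$ has a solution with this $\xi$ in which $y_k\ge1$ and $z_k\ge Cy_k$ for $1\le k\le r$.*

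*Proof.* Let $w,\bar N,\bar a$ witness $\xi$. For each $k$, take an accepting walk of weight $N_k$ and a decomposition of height at most $h$, using Lemma 7. By Claim B, its non-root nodes have more than $K$ distinct weights. We first carry out three constructions separately for each $k$.

*Chains.* Lemma 8 gives a node $\nu$ and $L$ chains with distinct weights that start at distinct children of $\nu$. These chains are pairwise disjoint in the tree. Choose a sign $\varepsilon_k$, and call $\varepsilon_k$ times a weight the *signed weight*, so that at least $D+t_0+2C$ of the chains have positive signed weight. Let $X_k$ be the $D$-th smallest of these positive values. Then at least $t_0+2C$ chains have signed weight greater than $X_k$.

*The base.* The base consists of the nodes on the path from the root to $\nu$. If some non-root node has negative signed weight, choose one and add the path from the root to it. The base has at most $2h+1$ nodes, so it splices into a $b$-bounded accepting walk. Let $p_k$ be the weight of this walk, and mark its vertices. Doing this for all $k$ defines $\hat w$.

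Put $A_k=\varepsilon_kF_b^k$. Each of our chains splices into a $b$-bounded closed walk that meets $\nu$, and so visits a marked vertex. Hence $|A_k(\hat w)\cap[1,X_k]|\ge D$. If a negative node was chosen, its signed weight also lies in $A_k(\hat w)$.

*Pruning.* Contract the base to a single root. Among any $m$ integers, some nonempty subfamily has sum divisible by $m$. So whenever a node has at least $m$ children, we can delete some of its child subtrees whose total weight is divisible by $m$. Repeat this until every node has fewer than $m$ children.

Call the remaining nodes outside the base *survivors*. There are at most $\sum_{i=1}^h(m-1)^i\le t_0$ of them. Let $x_k^\circ$ be their total weight. Then $N_k-p_k-x_k^\circ$ is the total deleted weight, so
$$m\mid N_k-p_k-x_k^\circ.\tag{6}$$

Suppose no non-root node has negative signed weight. Then our chains are disjoint from the base, and at most $t_0$ of them contain a survivor. So at least $2C$ chains of signed weight greater than $X_k$ were deleted entirely. In this case,
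$$\varepsilon_k(N_k-p_k-x_k^\circ)\ge2CX_k.\tag{7}$$

*Rearranging.* Now apply Lemma 6 to $\hat w$, with the automata $A_k$, the bounds $X_k$, and the following data.

- The rigid runs include runs of the $B_j$ of weights $a_j$. For each $k$, they also include a run of $P^k_b$ of weight $p_k$, a run of $A_k$ of weight $X_k$, and, if a negative node was chosen, a run of $A_k$ of negative weight.
- The soft runs are runs of the automata $\varepsilon_kZ_3^k$ that describe the survivors.
- For each survivor, we pin the position of a vertex that it shares with its parent in the original decomposition.

We obtain a marked word $\hat w'$, with underlying word $w'$. By (a), $a_j\in B_j(\hat w')$ and $p_k\in P_b^k(\hat w')$.

Fix $k$. The new soft runs describe 3-bounded closed walks in $G_{T_k}(w')$, one for each survivor. By (c) and Lemma 4, each of them still meets its parent if the parent is a survivor, and still visits a marked vertex if the parent is in the base. So they splice into a family of closed walks that each visit a marked vertex and together use each edge at most $3t_0$ times. Their total weight $x_k$ therefore lies in $F^k_{3t_0}(\hat w')$. By (b),
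$$x_k\equiv x_k^\circ\pmod m,\qquad \varepsilon_kx_k\le\varepsilon_kx_k^\circ.\tag{8}$$
Together with (6), this gives $m\mid N_k-p_k-x_k$.

Take $u$ and $e$ from (d), and put $v^+=X_k$ and $y_k=2X_k$. There are two cases.

- Suppose $A_k(\hat w')$ contains a negative number. Take it as $v^-$, so that (i) holds, and put $z_k=Cy_k$.
- Otherwise, $0\le u\le y_k$ by (d). By (a), no negative node was chosen, so (7) applies. Put $v^-=v^+$ and $z_k=\varepsilon_k(N_k-p_k-x_k)$. Then (ii) holds, and $z_k\ge2CX_k=Cy_k$ by (7) and (8).

The values $\bar N,\bar a,\xi$ are unchanged, so $\varphi$ still holds. ∎

### 6.5 The algorithm

Using (F1), test whether
$$\psi\ \wedge\ \xi\ge C\ \wedge\ \bigwedge_{k=1}^r\,(y_k\ge1\wedge z_k\ge Cy_k)$$
is satisfiable.

Suppose it is. For every $H\ge m$, Lemma 5 gives a solution of $\psi$ with $\xi\ge H$ and $z_k\ge Hy_k^2$ for all $k$. By Claim A, $\Xi(\mathcal S)$ is unbounded above.

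Suppose it is not. By Claim C, every $\xi\ge C$ in $\Xi(\mathcal S)$ lies in some $\Xi(\mathcal S_k)$. By (5), $\Xi(\mathcal S)$ is then bounded above exactly when all the sets $\Xi(\mathcal S_k)$ are. Each $\mathcal S_k$ has $r-1$ two-way automata, so this is decidable by induction.

This proves Theorem 3. ∎

## 7. Counter machines and store languages

**Proof of Theorem 1 and Theorem 2(a).** Let $M$ be a 2NCM(1) with reversal bound $R$. We may assume that it accepts by entering a final state while its head is on the tape.

Consider an accepting computation with one distinguished configuration. It consists of at most $R+1$ stretches on which the counter is monotone. In each stretch, at most one step changes whether the counter is zero. Cut the computation between the stretches, before and after each such step, and at the distinguished configuration. This gives $r\le3R+4$ segments, each of one of the following kinds:

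1. a single step;
2. a segment on which the counter stays zero;
3. a segment on which the counter stays positive and never decreases;
4. a segment on which the counter stays positive and never increases.

There are finitely many choices for $r$, the kinds of the segments, the transitions used in single steps, the states at the cuts, and the index of the distinguished cut. Fix one such choice in which the first state is initial and the last is final. We build a system for it.

The words of the system are inputs of $M$, including their end markers, with labels $0,\dots,r$ that indicate the head positions at the cuts. A one-way automaton checks this format, including that each label occurs exactly once and that label $0$ is at the initial head position. Its weight is the length of the input.

The automaton $T_k$ walks to label $k-1$ at weight zero. It then simulates $M$ from the prescribed state, using only transitions whose test and update are permitted in segment $k$, and pays each counter update as a weight. For a single step, it performs exactly the prescribed transition. It may stop at label $k$ in the prescribed state, and it then walks to the last position at weight zero.

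Put $c_0=0$ and $c_k=N_1+\dots+N_k$. The formula requires $c_k\ge0$ for all $k$, together with:

- for kind 1, that $c_{k-1}$ passes the test of the transition;
- for kind 2, that $c_{k-1}=c_k=0$;
- for kinds 3 and 4, that $c_{k-1}\ge1$ and $c_k\ge1$.

By monotonicity, these conditions make every simulated test correct. So the solutions of these finitely many systems correspond exactly to accepting computations with a distinguished configuration.

Now apply the procedure of Section 6. Taking $\xi$ to be the input length decides emptiness and finiteness of $L(M)$. Taking $\xi$ to be the distinguished counter value decides finiteness of $S(M)$. Prescribing the distinguished state and counter value decides membership in $S(M)$.

For two machines, write their inputs side by side, each with its own end markers and labels, and combine the two systems. Require the distinguished states and counter values to agree, and exclude the initial store configurations. ∎

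**Proof of Theorem 2(b).** We use the arithmetic simulation behind Ibarra's undecidability result [9]. By Matiyasevich's theorem [14], every recursively enumerable subset of $\mathbb N$ is Diophantine. So there is a finite system of equations of the forms $x_i=1$, $x_i+x_j=x_k$ and $x_ix_j=x_k$ whose solutions in $\mathbb N^n$ have a non-recursive set $U$ of first coordinates.

On input $a^{x_1}\#\cdots\#a^{x_n}$, a deterministic machine checks the equations in turn. To check $x_ix_j=x_k$, it loads $x_i$ into the first counter. For each decrement of that counter, it sweeps block $j$ and adds its length to the second counter. It then empties the second counter while comparing it with block $k$. The other equations need only one counter. Each equation costs a bounded number of reversals.

If all equations hold, the machine loads $x_1$ into the first counter, enters a fresh state $q$, and accepts. Then $(q,x,0)\in S(M)$ if and only if $x\in U$. So $S(M)$ is not recursive. ∎

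Ibarra and McQuillan [11, Section 3] proved that each problem in the next statement is decidable if and only if emptiness for 2NCM(1) is. Theorem 1 therefore settles them too.

**Corollary 9.** *Emptiness is decidable for one-way checking stack automata, deterministic or nondeterministic, with one reversal-bounded counter. Membership is decidable for their two-way multihead nondeterministic version.*

Theorem 1 fails with a second reversal-bounded counter [9]. It also fails for one nonnegative counter without a reversal bound, even if the machine is deterministic and has no zero tests (see [1, Theorem 3]). The complexity of the problems decided here remains open: each level of the recursion in Section 6 can cost several exponentials, and we have not tried to optimize it.
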